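\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Ne}{{\cal N}}
\newcommand{\TQ}{T_{\rm QCD}}
\newcommand{\Te}{T_{\rm end}}
\newcommand{\HT}{H_{\rm TI}}
\newcommand{\gB}{g_{B-L}}
\newcommand{\GeV}{~{\rm GeV}}
\newcommand{\MeV}{~{\rm MeV}}
\newcommand{\TeV}{~{\rm TeV}}

\begin{document}
\title{\bf\Large Axion-CMB Scenario with Two Higgs Doublets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
In the axion-CMB scenario, inflationary fluctuations of the QCD axion are the only source of the anisotropy of the cosmic microwave background (CMB).
The known realization adds $N\sim10^{19}$ massless scalars, with their own temperature, to the classically conformal $B$-$L$ model.
At its reference parameters the misalignment angle must be close to $\pm\pi/2$, and axions make up at most $10^{-4}$ of the dark matter.
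We show that the whole $O(N)$ sector can be replaced by one additional Higgs doublet.
In the supercooled phase, the QCD anomaly locks the relative phase of the two doublets to the axion angle $\theta$.
The axion stays frozen, while thermal inflation ends at a temperature $\Te\propto\sqrt{\cos(\theta/3)-\xi}$.
This form follows from a symmetry, and the strong dynamics enters through the constant $\xi$ and the overall scale.
For a doublet mass of 1~TeV and a $B$-$L$ gauge boson of 10~TeV, the constraints on the amplitude, non-Gaussianity and isocurvature are met for about 60\% of all misalignment angles at $\xi=0.6$, with no dilution of axions.
If the angle lies within about $0.01$ of the zero of $\Te$, the same axion can also be all of the dark matter.
The model predicts $f_{\rm NL}^{\rm local}\gtrsim1.5$.
\end{abstract}

\newpage

%________________________________________
\section{Introduction}
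The primordial perturbations seen in the cosmic microwave background (CMB) are adiabatic and nearly Gaussian \cite{PlanckInf,PlanckNG}.
They need not come from the inflaton.
Another light field can supply them, as in the curvaton \cite{curvaton} and modulated reheating \cite{modulated} scenarios.
The QCD axion \cite{PQ,WW,KSVZ,DFSZ} is an obvious candidate for such a field, since it is introduced for an independent reason and is massless during inflation.
However, it is stable, and its fluctuations normally end up as isocurvature perturbations.

Iso, Kawana and Shimada proposed that the axion can nevertheless account for the CMB anisotropy \cite{IKS1}.
In their {\it axion-CMB scenario}, radiation is perturbed because it supplies the energy of the axion potential at the QCD transition.
The efficiency is set by the ratio $R$ of the axion and radiation energy densities, which is about $0.01$ when the Higgs vacuum expectation value (vev) is 246~GeV.
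Non-Gaussianity then forces the misalignment angle close to $\pm\pi/2$, and isocurvature limits the axion fraction of the dark matter to $r_A<8.2\times10^{-3}R\sim10^{-4}$.
The same authors built a model \cite{IKS2} on the classically conformal (CC) $B$-$L$ theory \cite{IOO}, whose supercooling \cite{ISS} provides a thermal inflation \cite{LS} that dilutes the axions.
Because the Higgs vev in the supercooled phase is only of the QCD scale, they raise it with a hot $O(N)$ sector, and find that $N\sim10^{19}$ massless scalars are needed.
To our knowledge, this is the only particle physics model of the scenario so far.

In this paper we realize the scenario in the same CC $B$-$L$ model with four additional real scalars, which form a second Higgs doublet.
We do not raise the Higgs vev.
Instead we let the axion decide when thermal inflation ends.
A two-doublet model without mass terms has the original Peccei--Quinn symmetry of Refs.~\cite{PQ,WW}.
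In a CC model this symmetry returns whenever the $B$-$L$ scalar sits at the origin.
QCD then aligns the relative phase of the doublets with the axion, and this phase changes the mass squared of the $B$-$L$ scalar by a factor of order one.
The small number $R$ drops out of the problem.
As a result, generic misalignment angles are allowed, no second temperature is needed, and $r_A$ can reach unity.

Generating curvature perturbations through an inhomogeneous end of inflation or of a phase transition is a known idea \cite{Lyth,Matsuda}.
Kawasaki, Takahashi and Yokoyama applied it to thermal inflation \cite{KTY}, and Ai, Franciolini, Wang and Zeng recently applied it to a supercooled transition in a scale-invariant sector \cite{Ai}.
Both introduce a coupling that depends on a light spectator.
The QCD axion cannot simply be given such a coupling, because its shift symmetry may be broken only by the anomaly.
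Our contribution is a way to obtain order-one modulation from the anomaly alone.
The role of the $\theta$ angle in a supercooled electroweak (EW) transition has been studied before in connection with baryogenesis \cite{KST}.
In a different approach, the QCD axion is made the inflaton by mixing it with a heavier axion that supplies the potential \cite{NTY}.
Here it remains a spectator.

Section~\ref{sec:scenario} states the observational conditions in a form suited to our mechanism.
Section~\ref{sec:model} introduces the model, derives the dependence of the false vacuum on the axion, and determines the allowed region.
Section~\ref{sec:concl} concludes.
The appendices treat the running of the couplings, the domains formed at the QCD transition, and the completion of the $B$-$L$ transition.

%________________________________________
\section{Axion-CMB Scenario}\label{sec:scenario}
Let $A$ be the axion, $f_A$ its decay constant, and $\theta=A/f_A\in(-\pi,\pi)$ the angle measured from the present minimum.
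Our results are even in $\theta$, so we take $\theta>0$.
As in Refs.~\cite{IKS1,IKS2}, we assume that the Peccei--Quinn symmetry is broken during and after the primordial inflation, and that the inflaton perturbation is negligible.
Then $\delta\theta$ is Gaussian with amplitude $H_{\rm exit}/2\pi f_A$, where $H_{\rm exit}$ is the Hubble rate at horizon exit.
A viable model must
\begin{enumerate}
\item reproduce the CMB amplitude,
\item respect the bounds on non-Gaussianity,
\item respect the bound on correlated isocurvature perturbations.
\end{enumerate}
Consider a thermal inflation during which $\theta$ is frozen and the cooling of the plasma does not depend on $\theta$.
Suppose that it ends abruptly at a temperature $\Te(\theta)$.
We will verify these properties for our model in Section~\ref{sec:model}.

\vspace{4mm}
\noindent$\bullet$ {\bf CMB amplitude}\\
The curvature perturbation is $\zeta=\delta\Ne$, where $\Ne$ is the number of e-folds from an initial flat slice to a final slice of uniform density \cite{deltaN}.
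At the end of thermal inflation the energy density is the vacuum energy, which is the same everywhere, so the later expansion does not contribute to $\delta\Ne$.
Before the end, the entropy density $s$ falls as $e^{-3\Ne}$. Hence, as in Ref.~\cite{KTY},
\begin{align}
\Ne(\theta)={\rm const}-\frac13\ln s\big(\Te(\theta)\big),\qquad
\Ne'=-\gamma\,\frac{d\ln \Te}{d\theta},\qquad
\gamma:=\frac13\frac{d\ln s}{d\ln T}\bigg|_{\Te},
\label{deltaN}
\end{align}
where a prime denotes $d/d\theta$. Away from mass thresholds, $\gamma=1$.
The amplitude and the tilt are
\begin{align}
\sqrt{A_s}=|\Ne'|\frac{H_{\rm exit}}{2\pi f_A}=4.6\times10^{-5},\qquad n_s=1-2\epsilon ,
\label{amp}
\end{align}
where $\epsilon=-\dot H/H^2$ is evaluated at horizon exit. The first relation fixes $H_{\rm exit}$.

\vspace{4mm}
\noindent$\bullet$ {\bf Non-Gaussianity}\\
Expanding $\Ne$ to third order in $\delta\theta$ gives
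\begin{align}
f_{\rm NL}=\frac56\frac{\Ne''}{\Ne'^2},\qquad g_{\rm NL}=\frac{25}{54}\frac{\Ne'''}{\Ne'^3}.
\label{NGdef}
\end{align}
Planck finds $f_{\rm NL}=-0.9\pm5.1$ and $g_{\rm NL}=(-5.8\pm6.5)\times10^4$ at 68\% CL \cite{PlanckNG}.
We impose the $2\sigma$ range
\begin{align}
-11.1<f_{\rm NL}<9.3 ,
\label{fNLbound}
\end{align}
which is half as wide as the one used in Ref.~\cite{IKS2}.
For comparison, the formulas of that paper give $f_{\rm NL}\simeq-280\cos\theta/\sin^2\theta-10/3$ for a Higgs vev of 246~GeV.
Eq.~(\ref{fNLbound}) then leaves an interval of $\theta$ of width $0.07$.

\vspace{4mm}
\noindent$\bullet$ {\bf Isocurvature perturbations}\\
If thermal inflation reheats the universe far above the QCD scale, axions are later produced by ordinary misalignment.
We use the standard fit \cite{PDG} with the anharmonic factor of Ref.~\cite{VG},
\begin{align}
r_A:=\frac{\Omega_A}{\Omega_{\rm CDM}}\simeq\theta^2L^{7/6}\left(\frac{f_A}{9\times10^{11}\GeV}\right)^{1.165},\qquad
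L:=\ln\frac{e}{1-\theta^2/\pi^2}.
\label{rA}
\end{align}
The uncertainty in its normalization only rescales $f_A$.
We assume that the baryon asymmetry and any other dark matter are produced from the reheated plasma, so that they are adiabatic.
The isocurvature mode is then
\begin{align}
{\cal I}=r_AD\,\delta\theta,\qquad D:=\frac{\partial\ln r_A}{\partial\theta}=\frac2\theta+\frac{7\theta}{3(\pi^2-\theta^2)L}.
\end{align}
It is proportional to $\zeta$.
The Planck bounds on $\beta_{\rm iso}={\cal I}^2/(\zeta^2+{\cal I}^2)$ are $9.5\times10^{-4}$ and $1.07\times10^{-3}$ for the two signs of the correlation \cite{PlanckInf}.
Taking the stronger one, we require
\begin{align}
\left|\frac{\cal I}{\zeta}\right|=\frac{r_AD}{|\Ne'|}<0.031 .
\label{iso}
\end{align}
Both Eq.~(\ref{NGdef}) and Eq.~(\ref{iso}) favor a large $|\Ne'|$.
The energy exchange of Refs.~\cite{IKS1,IKS2} gives $|\Ne'|\sim R/4\sim3\times10^{-3}$.
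We now construct a model with $\Ne'$ of order one or larger.

%________________________________________
\section{Particle Physics Model of Axion-CMB Scenario}\label{sec:model}

\subsection{Classically conformal $B$-$L$ model}
We first recall what we need from Refs.~\cite{IOO,ISS}.
The model contains a $B$-$L$ gauge boson $Z'$, three right-handed neutrinos $N_i$, and a scalar $\Phi$ of $B$-$L$ charge 2.
It has no scalar mass terms.
The Coleman--Weinberg potential $V_{\rm CW}$ of $\phi=\sqrt2|\Phi|$ decreases monotonically from the origin to its minimum $v_\phi$.
When the $Z'$ loop dominates,
\begin{align}
m_{Z'}=2\gB v_\phi,\qquad m_\phi^2=\frac{3m_{Z'}^4}{8\pi^2v_\phi^2},\qquad
V_{\rm TI}=\frac{3m_{Z'}^4}{128\pi^2}=3M_{pl}^2\HT^2 ,
\label{BL}
\end{align}
where $V_{\rm TI}$ is the energy density at the origin and $M_{pl}$ is the reduced Planck mass.
Near the origin the thermal potential is
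\begin{align}
V_T=\frac{c_2}{2}T^2\phi^2-\frac{c_3}{3}T\phi^3+\cdots,\qquad c_2\simeq\gB^2,\qquad c_3\simeq\frac6\pi\gB^3 .
\label{VT}
\end{align}
For $\gB\lesssim0.2$ tunneling is too slow to complete the transition, and the universe inflates until it cools to the QCD scale \cite{ISS}.
With six massless quarks, chiral symmetry is expected to break at $\TQ\simeq85$~MeV \cite{BG}.
The condensate $\Sigma=|\langle\bar qq\rangle|$ then induces a Higgs vev of order $\Lambda_{\rm QCD}$ \cite{Witten}.
This vev gives $\phi$ a negative mass squared, which eventually overcomes $c_2T^2$.

With a single doublet, this mass is almost independent of the axion.
At leading order in chiral perturbation theory, the term linear in the Higgs field $h$ is
\begin{align}
-\frac{\Sigma h}{\sqrt2}\left(y_t+y_b+y_c+y_s+|y_ue^{i\theta}+y_d|\right).
\label{linear}
\end{align}
Since $\Te\propto\langle h\rangle$ scales as the cube root of the bracket, $|d\ln\Te/d\theta|\leq y_u/3y_t\sim3\times10^{-6}$.
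The vev is controlled by the heaviest quark, whereas $\theta$ acts through the lightest.

\subsection{Two-doublet extension of the CC $B$-$L$ model}
We take two doublets $H_u$ and $H_d$ of hypercharge $1/2$ with type-II Yukawa couplings \cite{2HDM},
\begin{align}
-{\cal L}_Y=\bar QY_u\tilde H_uu_R+\bar QY_dH_dd_R+\bar LY_eH_de_R+\bar LY_\nu\tilde H_uN+{\rm h.c.},
\end{align}
and the scale-invariant potential
\begin{align}
V={}&V_{\rm TI}+V_{\rm CW}(\phi)+\lambda_u|H_u|^4+\lambda_d|H_d|^4+\lambda_3|H_u|^2|H_d|^2+\lambda_4|H_u^\dagger H_d|^2\nonumber\\
&+|\Phi|^2\left[\kappa_u|H_u|^2+\kappa_d|H_d|^2-\kappa_m\left(H_u^\dagger H_d+{\rm h.c.}\right)\right].
\label{model}
\end{align}
We choose $\lambda_u,\lambda_d>0$ and $\lambda_{34}:=\lambda_3+\lambda_4>0$.
We also take $\lambda_4\leq0$, which favors electrically neutral vevs.
The phase of $H_d$ is fixed by $\kappa_m>0$.
The axion couples through $\theta G\tilde G$, so QCD depends only on $\theta-\arg\det m_q$.
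As in Ref.~\cite{IKS2}, classical conformality includes the assumption that the sector responsible for $f_A$ induces no mass terms in Eq.~(\ref{model}).

The coupling $\kappa_m$ is the only term in the classical Lagrangian that breaks
\begin{align}
U(1)_X:\qquad H_d\to e^{i\alpha}H_d,\qquad d_R\to e^{-i\alpha}d_R,\qquad e_R\to e^{-i\alpha}e_R .
\label{X}
\end{align}
Other $U(1)_X$-breaking quartics are generated only at second order in the small portal couplings, so omitting them is technically natural.
No term breaks the shift symmetry of $A$, and the solution of the strong CP problem is unaffected.\footnote{The rotation (\ref{X}) can be used to move $\theta$ from $G\tilde G$ into the phase of $\kappa_m$. The doublets then play the same role as those of a DFSZ axion \cite{DFSZ}, except that the $H_u^\dagger H_d$ term is proportional to $|\Phi|^2$.}

At $\phi=v_\phi$ this is an ordinary type-II two-doublet model.
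Let $\tan\beta$ be the ratio of the vevs and $v=246$~GeV.
In terms of the pseudoscalar mass $M$, the stationarity conditions read
\begin{align}
\tfrac12\kappa_mv_\phi^2&=M^2\sin\beta\cos\beta,\nonumber\\
\tfrac12\kappa_uv_\phi^2&=M^2\cos^2\beta-\left(\lambda_u\sin^2\beta+\tfrac12\lambda_{34}\cos^2\beta\right)v^2,\label{kappa}\\
\tfrac12\kappa_dv_\phi^2&=M^2\sin^2\beta-\left(\lambda_d\cos^2\beta+\tfrac12\lambda_{34}\sin^2\beta\right)v^2.\nonumber
\end{align}
We work with $v\ll M\ll m_{Z'}$ and $\tan\beta\geq1$, so that $\kappa_d>0$ and Eqs.~(\ref{BL}) and (\ref{VT}) still hold.
Our reference point is
\begin{align}
m_{Z'}=10\TeV,\qquad \gB=0.1,\qquad M=1\TeV,
\label{ref}
\end{align}
for which $v_\phi=50$~TeV, $m_\phi=390$~GeV, $\kappa_d\simeq8\times10^{-4}$ and $\HT=1.2\times10^{-12}$~GeV.

The cosmological history has the following stages.
\begin{enumerate}
\item The primordial reheating produces a single plasma with $\Phi=H_u=H_d=0$. The only perturbation is $\delta\theta$.
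\item Thermal inflation begins at $T\simeq0.9$~TeV, when the radiation density falls below $V_{\rm TI}$.
\item At $\TQ$ both doublets acquire vevs of the QCD scale, with relative phase $\theta/3$.
\item At $\Te(\theta)$ the origin of $\phi$ becomes unstable, and $\delta\theta$ is converted into $\zeta$.
\item The vacuum energy promptly reheats the universe to $T_R\simeq0.9$~TeV. Standard cosmology follows.
\end{enumerate}

\subsection{Axion dependence of the false vacuum}

\noindent$\bullet$ {\bf Locking of the Higgs phase}\\
We treat $\kappa_m$ as a perturbation.
For $\kappa_m=0$, $U(1)_X$ is broken only by the anomaly.
It rotates three right-handed quarks, so the change of variables (\ref{X}) maps the theory with angle $\theta$ to the theory with angle $\theta+3\alpha$, and multiplies $H_u^\dagger H_d$ by $e^{i\alpha}$.
Every state at angle $\theta$ is therefore a rotated state of the theory at $\theta=0$.
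It follows that all $U(1)_X$-neutral quantities are independent of $\theta$.
These include the free energy, $\langle|H_{u,d}|^2\rangle$, and any entropy produced at the QCD transition.
It also follows that
\begin{align}
\langle H_u^\dagger H_d\rangle=w(T)\,e^{i(\theta+2\pi k)/3},\qquad k=0,\pm1,
\label{lock}
\end{align}
with $w$ independent of $\theta$.
These statements hold nonperturbatively in the gauge and Yukawa couplings.
This matters because the top Yukawa coupling is itself large at the QCD scale \cite{Bodeker}.

Above $\TQ$ we have $w=0$.
Below it, the top and bottom condensates induce vevs $h_u/\sqrt2$ and $h_de^{i\alpha}/\sqrt2$.
By the same expansion that gives Eq.~(\ref{linear}), the energy depends on the phase as $-\Sigma|m_ue^{i(\theta-3\alpha)}+m_d|$.
It is minimal at $3\alpha=\theta$ mod $2\pi$, so $w\simeq h_uh_d/2$ is positive.
The fluctuation of $\alpha$ is a Weinberg--Wilczek axion \cite{WW} with a decay constant of the QCD scale.
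Its mass is of order MeV, far above $\HT$.
Since its decay constant is much smaller than $f_A$, it is $\alpha$ that relaxes, not $\theta$.

\vspace{4mm}
\noindent$\bullet$ {\bf End of thermal inflation}\\
At first order in $\kappa_m$, the free energy acquires the term
\begin{align}
\Delta F=-\mu_1^2\left(\frac{\phi^2}{2}+\frac{T^2}{12}\right)\cos\frac{\theta+2\pi k}{3},\qquad \mu_1^2:=2\kappa_mw ,
\label{DF}
\end{align}
where $T^2/12$ is the thermal fluctuation of $|\Phi|^2$.
For $|\theta|<\pi$ the branch $k=0$ has the lowest free energy and is the first to become unstable.
\ref{app:domains} explains why the other two can be ignored.
The mass of $\phi$ at the origin is thus
\begin{align}
m_{\rm eff}^2=c_2T^2+\mu_0^2-\mu_1^2\cos\frac\theta3 ,
\label{meff}
\end{align}
where $\mu_0^2$ collects all the QCD-induced contributions that respect $U(1)_X$.
Thermal inflation ends when $m_{\rm eff}^2$ vanishes, that is, at
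\begin{align}
\Te(\theta)=T_1\sqrt{\cos\frac\theta3-\xi},\qquad T_1:=\frac{\mu_1}{\sqrt{c_2}},\qquad \xi:=\frac{\mu_0^2}{\mu_1^2}.
\label{Tend}
\end{align}
We have evaluated $\mu_{0,1}^2$ at $T=0$.
Their thermal corrections are of relative order $T^2/\TQ^2$, which amounts to changing $c_2$ by a fraction of order $T_1^2/\TQ^2$.
This is about 1\% at the reference point.
In \ref{app:end} we show that the transition and the reheating take less than $10^{-3}$ Hubble times.

\vspace{4mm}
\noindent$\bullet$ {\bf Values of $\xi$ and $T_1$}\\
Eq.~(\ref{Tend}) requires $\xi<1$.
To see that this is possible, we use the approximation of Refs.~\cite{ISS,IKS2}, in which the condensates add linear terms to the tree-level Higgs potential:
\begin{align}
\lambda_uh_u^3+\tfrac12\lambda_{34}h_uh_d^2=\frac{y_t\Sigma}{\sqrt2},\qquad
\lambda_dh_d^3+\tfrac12\lambda_{34}h_dh_u^2=\frac{y_b\Sigma}{\sqrt2},\qquad
\frac{y_b}{y_t}\simeq\frac{m_b}{m_t}\tan\beta .
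\label{vevs}
\end{align}
Then $\mu_0^2=(\kappa_uh_u^2+\kappa_dh_d^2)/2$ and $\mu_1^2=\kappa_mh_uh_d$, with couplings renormalized near the QCD scale. This gives
\begin{align}
\xi=\frac12\left(x+\frac qx\right),\qquad x:=\frac{\kappa_dh_d}{\kappa_mh_u},\qquad q:=\frac{\kappa_u\kappa_d}{\kappa_m^2}.
\label{xi}
\end{align}
By Eq.~(\ref{kappa}), EW symmetry breaking implies $q<1$ at the scale $M$.
\ref{app:RG} shows that running to low energies preserves this inequality.
Moreover $x\simeq(h_d/h_u)\tan\beta$ grows from $x\ll1$ at $\tan\beta\simeq1$, where $\xi>1$, to $x\gg1$ at $\tan\beta\sim m_t/m_b$.
On the way it passes through $x=1$, where $\xi=(1+q)/2<1$.
By continuity, varying $\tan\beta$ yields every value of $\xi$ in an interval that extends up to $1$.

For an estimate of this interval we take $\tan^2\beta\gg1$ and $h_d^2\ll h_u^2$.
Eq.~(\ref{vevs}) gives $h_d/h_u=p\tan\beta$, and \ref{app:RG} gives $q\simeq1-\delta\tan^2\beta$, where
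\begin{align}
p:=\frac{m_b}{m_t}\frac{2\lambda_u}{\lambda_{34}},\qquad
\delta:=\frac{m_H^2}{2M^2}+\frac{4\lambda_3+2\lambda_4}{16\pi^2}\ln\frac{M}{\Lambda_{\rm QCD}},
\label{pdelta}
\end{align}
and $m_H=125$~GeV. Therefore
\begin{align}
\xi\simeq\frac12\left(p\tan^2\beta+\frac{1}{p\tan^2\beta}\right)-\frac{\delta}{2p},\qquad
T_1\simeq\sqrt{8p}\,\frac{M}{m_{Z'}}\,h_u .
\label{estimate}
\end{align}
We take $m_b/m_t=0.017$, $h_u=\Lambda_{\rm QCD}=150$~MeV, $\lambda_3=0.35$, $\lambda_4=-0.05$ and $\lambda_u=0.5$.
The last value allows for the growth of $\lambda_u$ at low energies.
At the reference point we obtain $p=0.057$, $\delta=0.080$ and
\begin{align}
T_1\simeq10\MeV,\qquad 0.3\lesssim\xi<1\quad\text{for}\quad2.4\lesssim\tan\beta\lesssim7.3 .
\label{range}
\end{align}
No fine cancellation is needed for $\xi<1$.
The numbers in Eq.~(\ref{range}) are estimates, with order-one uncertainties from the strong dynamics.
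For instance, changing $p$ by a factor of three in either direction moves the minimum of $\xi$, at $\tan\beta=p^{-1/2}$, between $2.4$ and $7.3$.
We therefore express all predictions in terms of $\xi$.
The scale $T_1$ cancels in $d\ln\Te/d\theta$.

\vspace{4mm}
\noindent$\bullet$ {\bf Evolution of the axion}\\
At $\kappa_m=0$ the axion has no potential in the false vacuum, even below $\TQ$.
The leading force comes from Eq.~(\ref{DF}):
\begin{align}
f_A^2\left(\ddot\theta+3\HT\dot\theta\right)=-\frac{\mu_1^2T^2}{36}\sin\frac\theta3 .
\end{align}
Integrating over time with $T\simeq\TQ e^{-\HT t}$ and $\mu_1=\gB T_1\simeq1$~MeV, we find
\begin{align}
|\Delta\theta|\lesssim\frac{\mu_1^2\TQ^2}{216f_A^2\HT^2}\sim10^{-5}\left(\frac{2\times10^9\GeV}{f_A}\right)^2 .
\end{align}
The vacuum loop of $\Phi$ adds a potential of order $(\mu_1^4/32\pi^2)\ln(M^2/\mu_1^2)\sim10^{-13}\GeV^4$, whose effect is smaller still.
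The axion is thus frozen.
The plasma depends on $\theta$ only through the mass of $\Phi$.
At $\Te$ this changes $s$ by a fraction below $\gB^2$, which is essentially the same for every $\theta$.
Hence Eq.~(\ref{deltaN}) applies.

\subsection{Predictions and allowed region}

\noindent$\bullet$ {\bf Curvature perturbation}\\
Write $C=\cos(\theta/3)$, $S=\sin(\theta/3)$ and $y=C-\xi>0$.
For constant $\gamma$, Eqs.~(\ref{deltaN}) and (\ref{Tend}) give $\Ne={\rm const}-(\gamma/2)\ln y$, so that
\begin{align}
\Ne'=\frac{\gamma S}{6y},\qquad
\Ne''=\frac{\gamma}{18}\left(\frac Cy+\frac{S^2}{y^2}\right),\qquad
\Ne'''=\frac{\gamma}{54}\left(-\frac Sy+\frac{3SC}{y^2}+\frac{2S^3}{y^3}\right).
\label{Nprime}
\end{align}
Substituting into Eq.~(\ref{NGdef}), we obtain
\begin{align}
f_{\rm NL}=\frac{5}{3\gamma}\left(1+\frac{Cy}{S^2}\right)=\frac{5}{3\gamma}\,\frac{1-\xi C}{1-C^2},\qquad
g_{\rm NL}=\frac{50}{27\gamma^2}\left(2+\frac{3Cy-y^2}{S^2}\right).
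\label{NG}
\end{align}
A temperature-dependent $\gamma$ adds $-(5/6\gamma^2)\,d\gamma/d\ln T$ to $f_{\rm NL}$.

In the false vacuum the charged leptons are about $10^3$ times lighter than today.
At $\Te$ the photon, $Z'$, $\Phi$, the left- and right-handed neutrinos, $e$ and $\mu$ supply $23.5$ effective relativistic degrees of freedom.
Only $\tau$ and the lightest neutral mesons are near threshold.
We thus estimate $\gamma-1$ and $|d\gamma/d\ln T|$ to be at most about $0.1$, and set $\gamma=1$ in the numbers below.

Since $C>1/2$ and $y>0$, Eq.~(\ref{NG}) implies
\begin{align}
f_{\rm NL}>\frac{5}{3\gamma}\gtrsim1.5
\label{lower}
\end{align}
for all $\xi$ and $\theta$.
Eq.~(\ref{fNLbound}) becomes $5.58\,C^2-\xi C-4.58<0$. Together with $y>0$, this is
\begin{align}
\xi<\cos\frac\theta3<\frac{\xi+\sqrt{\xi^2+102.2}}{11.16}.
\label{window}
\end{align}
In this range $Cy/S^2<4.6$, so $g_{\rm NL}<30$, far below its bound.

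\vspace{4mm}
\noindent$\bullet$ {\bf Generic misalignment angles}\\
Take $\xi=0.6$, which corresponds to $\tan\beta\simeq3$ or $6$ in Eq.~(\ref{estimate}).
Eq.~(\ref{window}) gives
\begin{align}
0.84<|\theta|<2.78 ,
\label{generic}
\end{align}
which is 62\% of all angles.
The corresponding fractions for $\xi=0.3$ and $0.9$ are 65\% and 30\%.

The isocurvature ratio is $|{\cal I}/\zeta|=G(\theta)\,(f_A/9\times10^{11}\GeV)^{1.165}$ with $G=6y\,\theta^2L^{7/6}D/S$.
For $\xi=0.6$ this function is nearly flat.
It equals $15.5$, $17.4$, $17.9$ and $13.2$ at $\theta=0.84$, $1.5$, $2$ and $2.5$, has a maximum of about $18$, and vanishes at the upper end of the interval.
Eq.~(\ref{iso}) therefore holds on the whole interval (\ref{generic}) for
\begin{align}
f_A\lesssim3.8\times10^9\GeV .
\end{align}
This lies above the astrophysical lower bounds, which are at most about $10^9$~GeV \cite{PDG}.
All three conditions are satisfied without diluting the axions.
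The first three rows of Table~\ref{tab} are examples.

\vspace{4mm}
\noindent$\bullet$ {\bf Axion dark matter}\\
For $1/2<\xi<1$, $\Te$ vanishes at $\theta_c=3\arccos\xi<\pi$.
As $\theta$ approaches $\theta_c$ from below, $y\simeq S(\theta_c-\theta)/3$, and
\begin{align}
\Ne'\simeq\frac{1}{2(\theta_c-\theta)},\qquad f_{\rm NL}\to\frac53,\qquad g_{\rm NL}\to\frac{100}{27},\qquad
\left|\frac{\cal I}{\zeta}\right|\simeq2r_AD\,(\theta_c-\theta).
\end{align}
The conversion becomes very efficient while the non-Gaussianity stays of order one.
A smaller $\delta\theta$ then suffices for the CMB amplitude, and the isocurvature mode shrinks with it.
Thus $r_A=1$ is allowed for
\begin{align}
0<\theta_c-\theta<\frac{0.0155}{D}.
\label{DM}
\end{align}
At $\theta=2$ we have $D=1.52$, so the width of this interval is $0.010$.
Eq.~(\ref{rA}) gives $f_A\simeq1.8\times10^{11}$~GeV, or an axion mass of about $30~\mu$eV.
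The last row of Table~\ref{tab} is an example with $\theta_c-\theta=0.005$.
This distance is $10^4$ times the fluctuation $H_{\rm exit}/2\pi f_A$, so the expansion in $\delta\theta$ is accurate and no observable region has $\theta>\theta_c$.
Unlike Eq.~(\ref{generic}), Eq.~(\ref{DM}) is a coincidence between two independent parameters, at the level of half a percent.

\begin{table}[t]
\begin{center}
\small
\begin{tabular}{ccc|ccccccc}
\hline
$\xi$ & $\theta$ & $f_A$ [GeV] & $\Te/T_1$ & $\Ne'$ & $H_{\rm exit}$ [GeV] & $f_{\rm NL}$ & $g_{\rm NL}$ & $r_A$ & $10^4\beta_{\rm iso}$\\
\hline
$0.6$ & $1.0$ & $2\times10^9$ & $0.59$ & $0.16$ & $3.6\times10^6$ & $6.7$ & $19$ & $0.0009$ & $1.7$\\
$0.6$ & $2.0$ & $2\times10^9$ & $0.43$ & $0.55$ & $1.0\times10^6$ & $2.3$ & $5.7$ & $0.005$ & $2.1$\\
$0.6$ & $2.5$ & $2\times10^9$ & $0.27$ & $1.7$ & $3.4\times10^5$ & $1.8$ & $4.2$ & $0.011$ & $1.2$\\
$\cos\frac{2.005}{3}$ & $2.0$ & $1.8\times10^{11}$ & $0.032$ & $100$ & $5.2\times10^5$ & $1.7$ & $3.7$ & $1$ & $2.3$\\
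\hline
\end{tabular}
\caption{Sample points, evaluated from Eqs.~(\ref{amp}), (\ref{rA}), (\ref{iso}), (\ref{Nprime}) and (\ref{NG}) with $\gamma=1$. The observational limits are $f_{\rm NL}<9.3$ and $10^4\beta_{\rm iso}<9.5$.}
\label{tab}
\end{center}
\end{table}

\vspace{4mm}
\noindent$\bullet$ {\bf Spectral index}\\
For the points in Table~\ref{tab}, thermal inflation lasts $\Ne_{\rm TI}\simeq\frac13\ln[s(T_R)/s(\Te)]=12.4$--$15.4$ e-folds.
The comoving Hubble scale at its onset is
\begin{align}
k_{\rm TI}\simeq1.7\times10^7\,\frac{T_R}{\rm GeV}\,e^{-\Ne_{\rm TI}}~{\rm Mpc}^{-1}\gtrsim3\times10^3~{\rm Mpc}^{-1}.
\end{align}
The modes probed by the CMB and by large-scale structure therefore stay outside the horizon throughout, and the conversion is scale independent.

The tilt in Eq.~(\ref{amp}) is a property of the inflaton, which lies outside our model.
A quadratic potential is sufficient, as noted in Ref.~\cite{KTY}.
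It gives $\epsilon=1/(2\Ne_*+1)$, where $\Ne_*$ is the number of primordial e-folds after the pivot scale exits.
We take $H_{\rm exit}\sim10^6$~GeV and a primordial reheating temperature of $10^6$~GeV, low enough that the temperature never exceeds $f_A$.
The usual matching relation \cite{PlanckInf} then gives $\Ne_*\simeq44-\Ne_{\rm TI}\simeq28$--$32$.
Hence $n_s\simeq0.965$--$0.969$, in agreement with the measured $0.965\pm0.004$.
The inflaton's own contribution to $A_s$, namely $H_{\rm exit}^2/8\pi^2\epsilon M_{pl}^2$, is below $10^{-23}$.
Primordial tensor modes are unobservably small.

\vspace{4mm}
\noindent$\bullet$ {\bf Other constraints}\\
Today the extra scalars have masses near $M$ and decay promptly.
They contribute neither dark radiation nor dark matter, and the light Higgs boson is close to that of the Standard Model.
The choice $M=1$~TeV satisfies the bound of 800~GeV on the charged Higgs mass from $b\to s\gamma$ \cite{bsg}.
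The ATLAS di-tau search, interpreted in a supersymmetric benchmark with type-II couplings, excludes $\tan\beta>8$ at $M=1$~TeV and $\tan\beta>21$ at $1.5$~TeV \cite{ATLAS}.
The range (\ref{range}) lies below this limit.
The $Z'$ of Eq.~(\ref{ref}) is beyond present collider reach.

%________________________________________
\section{Conclusions}\label{sec:concl}
We have shown that the QCD axion can generate the CMB anisotropy in the CC $B$-$L$ model with one extra Higgs doublet, in place of the $N\sim10^{19}$ scalars of Ref.~\cite{IKS2}.
In the supercooled phase the anomaly transfers the axion angle to the relative phase of the doublets, and this phase sets the temperature at which thermal inflation ends.
For typical angles the conversion is about two orders of magnitude more efficient than the energy exchange at the QCD transition.
The allowed interval of the misalignment angle widens from $0.07$ to about $1.9$.
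The axion fraction of the dark matter can be $10^{-3}$--$10^{-2}$ for generic angles, and unity in the narrow interval (\ref{DM}).

The angular dependence of $\Te$ is fixed by symmetry, given that QCD breaks chiral symmetry in the supercooled phase.
The relation between $\xi$ and $\tan\beta$ is only an estimate, and making it precise would require a nonperturbative study of six-flavor QCD coupled to the Higgs fields.
The prediction $f_{\rm NL}\gtrsim1.5$ does not depend on this relation.
It is comparable to the sensitivity $\sigma(f_{\rm NL})\sim1$ forecast for SPHEREx \cite{SPHEREx}.
A negative $f_{\rm NL}$, or a detection of inflationary tensor modes, would exclude the model.

%________________________________________
\appendix
\def\thesection{Appendix \Alph{section}}

\section{Running of the portal couplings}\label{app:RG}
To first order in the $\kappa$'s, the portal couplings run like the mass parameters of a two-doublet model.
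Neglecting gauge kinetic mixing and writing $t=\ln\mu/16\pi^2$, the one-loop equations are
\begin{align}
\frac{d\kappa_u}{dt}&=(12\lambda_u+2\gamma_u+2\gamma_\Phi)\kappa_u+(4\lambda_3+2\lambda_4)\kappa_d,\qquad(u\leftrightarrow d),\nonumber\\
\frac{d\kappa_m}{dt}&=(2\lambda_3+4\lambda_4+\gamma_u+\gamma_d+2\gamma_\Phi)\kappa_m ,
\end{align}
where $\gamma_{u,d,\Phi}/16\pi^2$ are the anomalous dimensions of the fields.
These cancel in $q=\kappa_u\kappa_d/\kappa_m^2$, leaving
\begin{align}
\frac{dq}{dt}=(12\lambda_u+12\lambda_d-4\lambda_3-8\lambda_4)\,q+(4\lambda_3+2\lambda_4)\frac{\kappa_u^2+\kappa_d^2}{\kappa_m^2}.
\label{dq}
\end{align}
We take the sign conditions below Eq.~(\ref{model}) to hold between the QCD scale and $M$.
They imply $\lambda_3>0$ and $4\lambda_3+2\lambda_4>0$.
At $q=1$ we have $\kappa_u^2+\kappa_d^2\geq2\kappa_m^2$, and hence
\begin{align}
\frac{dq}{dt}\bigg|_{q=1}\geq12\lambda_u+12\lambda_d+4\lambda_3-4\lambda_4>0 .
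\end{align}
If $q<1$ at $\mu=M$, it therefore cannot reach $1$ as $\mu$ decreases.

At large $\tan\beta$, Eq.~(\ref{kappa}) gives $q(M)\simeq1-(m_H^2/2M^2)\tan^2\beta$ with $m_H^2\simeq2\lambda_uv^2$.
Eq.~(\ref{dq}) is then dominated by $\kappa_d^2/\kappa_m^2\simeq\tan^2\beta$.
The leading logarithm of this term gives $q\simeq1-\delta\tan^2\beta$, with $\delta$ as in Eq.~(\ref{pdelta}).

\section{Domains in the false vacuum}\label{app:domains}
The QCD transition populates the three branches of Eq.~(\ref{lock}).
It is not strongly supercooled \cite{ISS}, so the domains are initially much smaller than the horizon.
The walls between them involve the Higgs and meson fields, not $A$, and their tension is at most of the QCD scale, $\sigma\lesssim10^{-2}\GeV^3$.
Eq.~(\ref{DF}) provides a bias of the kind discussed by Sikivie \cite{Sikivie}.
The branch $k=0$ is favored over the nearest one by the pressure
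\begin{align}
\Delta P=\frac{\mu_1^2T^2}{12}\left(\cos\frac\theta3-\cos\frac{2\pi-\theta}{3}\right)=\frac{\mu_1^2T^2}{4\sqrt3}\sin\frac{\pi-\theta}{3}\sim10^{-10}\GeV^4 ,
\end{align}
where the number is for $\theta=2$ and $T=50$~MeV.
This pressure exceeds the tension force on any wall whose radius of curvature is larger than $\sigma/\Delta P\lesssim10^{-4}\HT^{-1}$.
Domains with $k\neq0$ therefore cannot coarsen beyond this size, and larger ones shrink.

We do not need them to disappear completely.
By Eq.~(\ref{DF}), the $k=0$ regions become unstable first.
The true vacuum then sweeps through any remaining domain relativistically, driven by $V_{\rm TI}\simeq2\times10^{13}\GeV^4$.
Domains of size $\ell$ change $\Ne$ by at most $\HT\ell\ll1$.
No walls survive afterwards, because $\kappa_mv_\phi^2$ selects the unique minimum $\alpha=0$.

\section{Completion of the transition and reheating}\label{app:end}
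\noindent$\bullet$ {\bf Nucleation}\\
Bubbles form slightly before $m_{\rm eff}^2$ vanishes.
In this regime the bounce is controlled by the cubic term of Eq.~(\ref{VT}), and its action is \cite{ISS}
\begin{align}
S_b=\frac{S_3}{T}\simeq43.7\,\frac{m_{\rm eff}^3}{c_3^2T^3}.
\end{align}
Nucleation sets in at $S_b\simeq4\ln(T/\HT)\simeq80$--$90$, that is, when
\begin{align}
\frac{m_{\rm eff}^2}{c_2T^2}=\left(\frac{36\,S_b}{43.7\pi^2}\right)^{2/3}\gB^2\simeq0.04 .
\end{align}
This multiplies $\Te$ by about $1.02$.
The factor depends on $\theta$ only through the logarithm in $S_b$, and changes $\Ne'$ by a fraction of order $10^{-3}$.
The action falls at the rate
\begin{align}
-\frac{dS_b}{d\Ne}\simeq3S_b\,\frac{c_2T^2}{m_{\rm eff}^2}\sim7\times10^3 ,
\end{align}
so the transition lasts a time $\Delta t$ of a few times $10^{-4}\HT^{-1}$.

\vspace{4mm}
\noindent$\bullet$ {\bf Absence of a second barrier}\\
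For fixed Higgs and meson fields, the portal terms are linear in $\phi^2$.
Minimizing over these fields gives a concave function of $\phi^2$, since a minimum of linear functions is concave.
The one-loop thermal potential is also concave in $\phi^2$.
Hence the full potential obeys
\begin{align}
\frac{dV}{d\phi^2}\leq\frac12m_{\rm eff}^2+\frac{dV_{\rm CW}}{d\phi^2}.
\end{align}
The last term is negative for $0<\phi<v_\phi$.
Once $m_{\rm eff}^2\leq0$, nothing can trap the field between the origin and the true vacuum.
The rolling time is set by $(\gB^2\Te)^{-1}\lesssim10^{-6}\HT^{-1}$.

\vspace{4mm}
\noindent$\bullet$ {\bf Reheating}\\
At the reference point, $\phi$ decays into the four components of the light doublet $H$ through the coupling $(m_H^2/v_\phi)\,\delta\phi\,|H|^2$.
The rate is
\begin{align}
\Gamma_\phi\sim\frac{m_H^4}{8\pi v_\phi^2m_\phi}\simeq10^{-5}\GeV\gg\HT .
\end{align}
Reheating is therefore immediate, with $T_R=(30V_{\rm TI}/\pi^2g_*)^{1/4}\simeq0.9$~TeV for $g_*\simeq115$.
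This is below the critical temperature of the $B$-$L$ transition, about $0.3\,m_{Z'}$, so the symmetry is not restored.

The ordinary axion potential, with mass $m_{A0}\simeq5.7~{\rm meV}\times(10^9\GeV/f_A)$, can act during the interval $\Delta t$ before the hot plasma forms.
It gives the axion a velocity $|\dot\theta|\lesssim m_{A0}^2\Delta t$, which then redshifts.
The resulting displacement is
\begin{align}
|\Delta\theta|\lesssim\left(\frac{m_{A0}}{\HT}\right)^2\HT\Delta t\lesssim10^{-2}\left(\frac{2\times10^9\GeV}{f_A}\right)^2 .
\end{align}
It occurs after $\zeta$ has been generated and is negligible in Eq.~(\ref{rA}).

\begin{thebibliography}{99}
\bibitem{PlanckInf} Planck Collaboration, ``Planck 2018 results. X. Constraints on inflation,'' arXiv:1807.06211.
\bibitem{PlanckNG} Planck Collaboration, ``Planck 2018 results. IX. Constraints on primordial non-Gaussianity,'' arXiv:1905.05697.
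\bibitem{curvaton} K.~Enqvist and M.~S.~Sloth, hep-ph/0109214; D.~H.~Lyth and D.~Wands, hep-ph/0110002; T.~Moroi and T.~Takahashi, hep-ph/0110096.
\bibitem{modulated} G.~Dvali, A.~Gruzinov and M.~Zaldarriaga, astro-ph/0303591; L.~Kofman, astro-ph/0303614.
\bibitem{PQ} R.~D.~Peccei and H.~R.~Quinn, Phys.\ Rev.\ Lett.\ {\bf 38} (1977) 1440.
\bibitem{WW} S.~Weinberg, Phys.\ Rev.\ Lett.\ {\bf 40} (1978) 223; F.~Wilczek, Phys.\ Rev.\ Lett.\ {\bf 40} (1978) 279.
\bibitem{KSVZ} J.~E.~Kim, Phys.\ Rev.\ Lett.\ {\bf 43} (1979) 103; M.~A.~Shifman, A.~I.~Vainshtein and V.~I.~Zakharov, Nucl.\ Phys.\ B {\bf 166} (1980) 493.
\bibitem{DFSZ} A.~R.~Zhitnitsky, Sov.\ J.\ Nucl.\ Phys.\ {\bf 31} (1980) 260; M.~Dine, W.~Fischler and M.~Srednicki, Phys.\ Lett.\ B {\bf 104} (1981) 199.
\bibitem{IKS1} S.~Iso, K.~Kawana and K.~Shimada, ``QCD Axions and CMB Anisotropy,'' arXiv:2007.06802.
\bibitem{IKS2} S.~Iso, K.~Kawana and K.~Shimada, ``Axion-CMB Scenario in Supercooled Universe,'' arXiv:2105.06803.
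\bibitem{IOO} S.~Iso, N.~Okada and Y.~Orikasa, ``Classically conformal $B-L$ extended Standard Model,'' arXiv:0902.4050.
\bibitem{ISS} S.~Iso, P.~D.~Serpico and K.~Shimada, ``QCD-Electroweak First-Order Phase Transition in a Supercooled Universe,'' arXiv:1704.04955.
\bibitem{LS} D.~H.~Lyth and E.~D.~Stewart, Phys.\ Rev.\ D {\bf 53} (1996) 1784, hep-ph/9510204.
\bibitem{Lyth} D.~H.~Lyth, JCAP {\bf 11} (2005) 006, astro-ph/0510443.
\bibitem{Matsuda} T.~Matsuda, Class.\ Quant.\ Grav.\ {\bf 26} (2009) 145011, arXiv:0902.4283.
\bibitem{KTY} M.~Kawasaki, T.~Takahashi and S.~Yokoyama, ``Density Fluctuations in Thermal Inflation and Non-Gaussianity,'' arXiv:0910.3053.
\bibitem{Ai} W.-Y.~Ai, G.~Franciolini, X.~Wang and X.-X.~Zeng, ``Audible curvaton: modulated phase transition as the origin of large-scale curvature perturbations and gravitational wave anisotropies,'' arXiv:2610.18975.
\bibitem{KST} V.~A.~Kuzmin, M.~E.~Shaposhnikov and I.~I.~Tkachev, Phys.\ Rev.\ D {\bf 45} (1992) 466; G.~Servant, Phys.\ Rev.\ Lett.\ {\bf 113} (2014) 171803, arXiv:1407.0030.
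\bibitem{NTY} Y.~Narita, F.~Takahashi and W.~Yin, ``QCD Axion Hybrid Inflation,'' arXiv:2308.12154.
\bibitem{deltaN} M.~Sasaki and E.~D.~Stewart, astro-ph/9507001; D.~H.~Lyth and Y.~Rodriguez, astro-ph/0504045.
\bibitem{PDG} Particle Data Group, review ``Axions and Other Similar Particles,'' in Phys.\ Rev.\ D {\bf 110} (2024) 030001.
\bibitem{VG} L.~Visinelli and P.~Gondolo, ``Dark Matter Axions Revisited,'' arXiv:0903.4377.
\bibitem{BG} J.~Braun and H.~Gies, ``Chiral phase boundary of QCD at finite temperature,'' hep-ph/0602226.
\bibitem{Witten} E.~Witten, Nucl.\ Phys.\ B {\bf 177} (1981) 477.
\bibitem{2HDM} G.~C.~Branco {\it et al.}, ``Theory and phenomenology of two-Higgs-doublet models,'' arXiv:1106.0034.
\bibitem{Bodeker} D.~B\"odeker, ``Remark on the QCD-electroweak phase transition in a supercooled Universe,'' arXiv:2108.11966.
\bibitem{bsg} M.~Misiak, A.~Rehman and M.~Steinhauser, JHEP {\bf 06} (2020) 175, arXiv:2002.01548.
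\bibitem{ATLAS} ATLAS Collaboration, Phys.\ Rev.\ Lett.\ {\bf 125} (2020) 051801, arXiv:2002.12223.
\bibitem{SPHEREx} O.~Dor\'e {\it et al.}, ``Cosmology with the SPHEREX All-Sky Spectral Survey,'' arXiv:1412.4872.
\bibitem{Sikivie} P.~Sikivie, Phys.\ Rev.\ Lett.\ {\bf 48} (1982) 1156.
\end{thebibliography}

\end{document}
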